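\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{setting}{Setup}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\title{Anti-concentration and the weighted antimagic problem of Wong and Zhu}
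\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected graph with $n$ vertices and $m$ edges, and give each
vertex a real weight. A labelling of the edges by distinct numbers is
\emph{antimagic} if adding to each weight the labels of the incident edges
produces $n$ different totals. Wong and Zhu asked whether, for $n\ge3$, the
labels $1,\ldots,m+2$ suffice for every choice of weights. The best general
bound has been $m+\lfloor4n/3\rfloor$ labels, and $m$ labels are known to
suffice when the minimum degree is at least seven.

We prove that $m+o(n)$ labels always suffice, even if each edge must take its
label from its own list. This is asymptotically optimal. If $G$ is large and a
fixed positive proportion of its vertices are not leaves, we prove that any $m$
real numbers suffice. This answers the question for all such graphs, with no
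spare label, and lowers the minimum degree for large connected graphs to two,
which is best possible. We do not settle the exact question for graphs in which
almost every vertex is a leaf.

The proof uses the Fourier-moment estimate of Nguyen, Tran and Vu, which
we apply on the dual group, and combines it with local repair and absorption.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges, and let
$w:V\to\R$ be a weight function. A \emph{labelling} is an injective map
$f:E\to\R$. It is \emph{antimagic} if the vertex sums
\[
 s_f(v)=w(v)+\sum_{e\ni v}f(e),\qquad v\in V,
\]
are all different.

The unweighted notion goes back to Hartsfield and Ringel~\cite{HR}. They
conjectured in 1990 that, for $w=0$, every connected graph other than $K_2$ has
an antimagic labelling by $1,\ldots,m$. Alon, Kaplan, Lev, Roditty and
Yuster~\cite{AKLRY} confirmed this for minimum degree at least $C\log n$, and
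Eccles~\cite{Eccles} for average degree at least a large constant.

Weights appear as soon as a labelling is built in stages, and Wong and
Zhu~\cite{WZ} made them part of the problem. Call $G$
\emph{weighted-$k$-antimagic} if, for every $w$, it has an antimagic labelling
with labels in $\{1,\ldots,m+k\}$. Spare labels can now be necessary: Wong and
Zhu found a family of connected graphs of even order that are not
weighted-$1$-antimagic. In 2012 they asked the following.

\begin{question}\label{q:WZ}
Is every connected graph other than $K_2$ weighted-$2$-antimagic? Is every
connected graph of odd order weighted-$1$-antimagic?
\end{question}

They answered the first part for graphs with a universal vertex, and the second
for graphs of prime order with a Hamilton path. For general connected graphs
they showed that about $3n/2$ spare labels suffice. Berikkyzy, Brandt,
Jahanbekam, Larsen and Rorabaugh~\cite{BBJLR} improved this bound and extended
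it to lists. Call $G$ \emph{list-weighted-$k$-antimagic} if, for every $w$ and
every assignment of lists $L(e)$ of at least $m+k$ real numbers, there is an
antimagic labelling with $f(e)\in L(e)$ for all $e$.

\begin{theorem}[\cite{BBJLR}]\label{thm:old}
Every $n$-vertex graph with no component $K_1$ or $K_2$ is
list-weighted-$\lfloor4n/3\rfloor$-antimagic.
\end{theorem}

A second line of work looks for graphs that need no spare label. Matamala and
Zamora~\cite{MZ} showed that $K_{a,b}$ is weighted-$0$-antimagic when
$2\le a\le b$ and $b\ge3$. The arguments of~\cite{Eccles} cover graphs whose
minimum degree exceeds a large constant. A very recent preprint reduces that
constant substantially.

\begin{theorem}[\cite{Seven}]\label{thm:seven}
Every graph of minimum degree at least seven is weighted-$0$-antimagic.
\end{theorem}

We take both lines to their limits for large connected graphs. Our first result
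determines the required list size asymptotically, since lists of size $m$ are
clearly necessary.

\begin{theorem}\label{thm:list}
For every $\eps>0$, every connected graph on $n\ge n_0(\eps)$ vertices is
list-weighted-$\eps n$-antimagic.
\end{theorem}

Our second result removes the spare labels altogether, unless nearly all the
vertices are leaves.

\begin{theorem}\label{thm:exact}
For every $\eps>0$ the following holds for $n\ge n_0(\eps)$. Let $G$ be a
connected graph with $n$ vertices and $m$ edges, in which at least $\eps n$
vertices are not leaves. For every $w:V\to\R$ and every set $B$ of $m$ real
numbers, there is an antimagic bijection $f:E\to B$.
\end{theorem}

Thus both parts of Question~\ref{q:WZ} have a positive answer for these graphs.
They include all large connected graphs with a Hamilton path, with a matching
of linear size, or with bounded maximum degree. We single out one case.

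\begin{corollary}\label{cor:two}
Every sufficiently large connected graph of minimum degree at least two is
weighted-$0$-antimagic.
\end{corollary}

The degree condition is best possible, and some restriction on the leaves is
needed in Theorem~\ref{thm:exact}. Indeed, the sum at the centre of a star is
the same for all bijections onto $B$. If the leaves have weight zero, a suitable
weight at the centre puts this sum in $B$. For graphs with only $o(n)$
non-leaves we prove nothing beyond Theorem~\ref{thm:list}, and we leave
Question~\ref{q:WZ} open for them.

Our method borrows some ingredients from the work of Nguyen, Tran and Vu~\cite{NTV} on Graham's
rearrangement problem. They combine a new Fourier-moment estimate with the local
repair of Pham and Sauermann~\cite{PS} and with absorption, following
\cite{MP,BBKMM}. We use their estimate to show that the vertex sums of a random
labelling can saturate only a few values. This leaves room for the sums created
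by repairs. Collisions are much more frequent here than in their problem, so we
first remove most of them with Kahn's form of the R\"odl nibble~\cite{Kahn}. The
main new difficulty is caused by leaves of equal weight, whose sums are rigidly
tied to their labels. Section~\ref{sub:overview} describes the proof in more
detail.

\medskip
\noindent\textbf{Notation and organization.}
A \emph{leaf} is a vertex of degree one, and its edge is \emph{pendant}. In
Sections~\ref{sec:Fourier}--\ref{sec:repair}, $N$ is an integer that is large in
terms of all constants, $p$ is a prime with $N^{12}\le p\le2N^{12}$, and labels,
weights and sums lie in $\F_p$. Appendix~\ref{app:prime} reduces the real
problem to this setting. We use the standard inequalities of Chernoff, Hoeffding
and McDiarmid, all of which can be found in~\cite{McD}.

Section~\ref{sec:Fourier} contains the anti-concentration estimate.
Section~\ref{sec:approx} constructs approximate labellings, and
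Section~\ref{sec:absorb} equips them with absorbers. Section~\ref{sec:repair}
repairs the remaining collisions. Theorems~\ref{thm:list} and~\ref{thm:exact}
are deduced in Section~\ref{sec:main}.

\section{Fourier moments and the distribution of vertex sums}\label{sec:Fourier}

A probability measure $\mu$ on a finite abelian group $\Gamma$ is
\emph{$\alpha$-balanced} if it gives mass at most $1-\alpha$ to each coset of
each proper subgroup. Write $\widehat\mu(\chi)=\sum_x\mu(x)\overline{\chi(x)}$.
The following estimate is proved in~\cite{NTV} by applying Kneser's theorem to
the level sets of $|\widehat\mu|$.

\begin{theorem}[{\cite[Lemma~2.1]{NTV}}]\label{thm:moment}
If $\mu$ is $\alpha$-balanced, where $0<\alpha<1$, then for all real $q\ge2$,
\[
 \frac1{|\Gamma|}\sum_{\chi\ne1}|\widehat\mu(\chi)|^q
 \le\frac{20}{\sqrt{\alpha q}}\sum_{x\in\Gamma}\mu(x)^2 .
\]
\end{theorem}

Applied on the dual side, it bounds the number of almost-periods of a set.

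\begin{lemma}\label{lem:periods}
Let $Y\subseteq\F_p$ have size $N$, and let $0<\delta\le1/2$. At most
$120\sqrt\delta\,N$ nonzero $d\in\F_p$ satisfy $|Y\cap(Y+d)|\ge(1-\delta)N$.
\end{lemma}

\begin{proof}
Put $\mu(\xi)=|\sum_{y\in Y}e^{2\pi i\xi y/p}|^2/(pN)$. This is a probability
measure on $\F_p$ with $\widehat\mu(d)=|Y\cap(Y+d)|/N$. Its atoms are at most
$N/p\le1/2$, so it is $1/2$-balanced. By Parseval's identity,
$\sum_\xi\mu(\xi)^2\le p^{-1}\sum_d\widehat\mu(d)=N/p$.
Theorem~\ref{thm:moment} with $q=1/\delta$ gives
$\sum_{d\ne0}\widehat\mu(d)^{1/\delta}\le30\sqrt\delta\,N$. Each $d$ in the
statement contributes at least $(1-\delta)^{1/\delta}\ge1/4$.
\end{proof}

\begin{setting}
Let $G$ be a connected weighted graph with at least three vertices and at most
$N$ edges. Each edge $e$ has a list $L(e)\subseteq\F_p$ of size $N$. Choose
$\phi(e)\in L(e)$ uniformly and independently; the map $\phi$ need not be
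injective. A \emph{form} is a constant plus the sum of $\phi$ over a nonempty
set of edges, called its \emph{support}. Labels $\phi(e)$ and sums $s_\phi(v)$
are forms.
\end{setting}

\begin{observation}\label{obs:forms}
A form takes any given value with probability at most $1/N$. If two forms have
different supports, one of them still satisfies this bound conditionally on the
other. To see this, reveal all labels except one that occurs in only one of the
forms. Among the labels and vertex sums, two have the same support only if they
belong to a leaf and its pendant edge.
\end{observation}

So the expected number of vertices with a given sum is at most $|V|/N$. This can
be essentially $1$, as it is for a path. We show that such values are rare.

\begin{proposition}\label{prop:crowded}
Let $0<\beta\le1$ and $\rho=10^{-9}\beta$. Suppose that all lists equal $Y$. Let
$U$ be a set of at most $N$ vertices containing at least $\beta N$ non-leaves.
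Then at most $N/100$ residues $z$ satisfy
$\sum_{v\in U}\Prb(s_\phi(v)=z)>1-\rho$.
\end{proposition}

\begin{proof}
For $v\in U$, choose an edge $e_v\ni v$ and put $X_v=s_\phi(v)-\phi(e_v)$. Then
$\Prb(s_\phi(v)=z)=\Prb(X_v\in z-Y)/N$. Each $z$ in the statement therefore
satisfies $\sum_{v\in U}\Prb(X_v\notin z-Y)\le\rho N$. Given two such residues
$z,z'$, averaging gives a non-leaf $v$ with
\[
 \Prb\bigl(X_v\in(z-Y)\cap(z'-Y)\bigr)\ge1-2\rho/\beta .
\]
Since $v$ is not a leaf, $X_v$ is a form, and the left side is at most
$|Y\cap(Y+z-z')|/N$. Fixing $z'$ and applying Lemma~\ref{lem:periods} leaves at
most $1+120\sqrt{2\rho/\beta}\,N\le N/100$ choices for $z$.
\end{proof}

\section{Approximate labellings}\label{sec:approx}

\subsection{Overview of the proofs}\label{sub:overview}
We label all but $O(n)$ edges arbitrarily and add their labels to the weights.
The remaining graph is a tree, or becomes a forest after a few vertices are
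deleted. We cut it into pieces of bounded size.

Labelling most pieces with distinct labels and distinct sums is a hypergraph
matching problem, and $\phi$ supplies a fractional solution. The usual codegree
condition fails when many leaves have the same weight $a$, since the label $y$
and the sum $y+a$ then tend to be used together. We decide in advance, at random,
which such pairs are available, and treat each as a single vertex of the
hypergraph. The result is Proposition~\ref{prop:approx}, which also avoids a
random set of reserved labels and sums. With spare labels, these reserves are
enough to finish the proof of Theorem~\ref{thm:list}.

Without spare labels, an edge can change its label only by exchanging it with
another edge. A small random selection of pieces therefore keeps its random
labels and serves as an absorber. Proposition~\ref{prop:crowded} lets us reserve
sums so that, for almost any defective edge, many exchanges with the absorber
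create only unused sums. This is Proposition~\ref{prop:absorb}. Two cases remain.

\smallskip\noindent\emph{The matching case.}
If the non-leaves span a large matching, each exchange can be made with an edge
of that matching. The number of distinct sums increases every time.

\smallskip\noindent\emph{The hub case.}
Otherwise the absorber edges are concentrated at a few hubs, whose sums we cannot
control. We first repair all other vertices. We then repair two hubs at a time,
at the price of spoiling one. A star of bounded size, set aside in advance,
repairs the last few hubs.

\subsection{A nibble with random deletions}
For a finite hypergraph $\HH$ with edge weights $t\ge0$, write $t(\HH)$ for the
total weight and $d(u)=\sum_{F\ni u}t(F)$.

\begin{theorem}[Kahn~\cite{Kahn}]\label{thm:Kahn}
For every $k$ and $\eta>0$ there is $\delta>0$ such that the following holds.
Suppose that the edges of $\HH$ are nonempty and have size at most $k$, that
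$d(u)\le1$ for all $u$, and that $\sum_{F\ni u,u'}t(F)\le\delta$ for all
$u\ne u'$. Then $\HH$ has a matching with at least $(1-\eta)t(\HH)$ edges.
\end{theorem}

We need a version in which only a random set of vertices may be used.

\begin{lemma}\label{lem:nibble}
For every $k$ and $\eta,q_0\in(0,1)$ there is $\delta>0$ such that the following
holds. Let the edges of $\HH$ be nonempty and have size at most $k$. Suppose its
vertices are partitioned into classes, each meeting every edge at most once. Let
$U$ be a random vertex set, put $q(u)=\Prb(u\in U)$, and assume that
\begin{enumerate}[label=(\alph*)]
\item $q(u)\ge\max\{q_0,d(u)\}$ for every $u$;
\item for every $u$ and every class not containing $u$, the edges that contain
$u$ and meet the class have total weight at most $\delta$;
\item $|\Prb(W\subseteq U)-\prod_{u\in W}q(u)|\le\delta$ whenever $W$ consists of
at most $2k$ vertices from different classes.
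\end{enumerate}
Then the largest matching inside $U$ has expected size at least $(1-\eta)t(\HH)$.
\end{lemma}

\begin{proof}
Put $K=q_0^{-k}$ and $t'(F)=t(F)\mathbf1_{\{F\subseteq U\}}/\prod_{u\in F}q(u)$,
and let $d'$ be the degrees for $t'$. We have $t'\le Kt$, and
$\Ex t'(F)\ge(1-K\delta)t(F)$ by (c).

Fix $u$ and write $a=d(u)/q(u)\le1$. If $F,F'\ni u$ meet no common class except
that of $u$, then (c) gives $\Ex t'(F)t'(F')\le t(F)t(F')(1/q(u)+K^2\delta)$.
For fixed $F$, all other edges $F'\ni u$ have total weight at most $k\delta$,
by (b). Hence $\Ex d'(u)^2\le a\,d(u)+(k+1)K^2\delta\,d(u)$. As $d'(u)=0$ for
$u\notin U$,
\[
 \Ex\bigl(d'(u)-a\mathbf1_{\{u\in U\}}\bigr)^2
 =\Ex d'(u)^2-2a\,\Ex d'(u)+a\,d(u)\le(k+3)K^2\delta\,d(u).
\]
Let $\theta=\eta/4$. Using $(x-\theta)_+\le x^2/\theta$ and
$\sum_ud(u)\le k\,t(\HH)$, we get
\[
 \Ex\sum_u\bigl(d'(u)-1-\theta\bigr)_+\le k(k+3)K^2\delta\,t(\HH)/\theta .
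\]
For small $\delta$ this is at most $\theta\,t(\HH)$, and $K\delta\le\theta$.
Lower the weights $t'$ to remove the excess over $1+\theta$ at each vertex, and
divide by $1+\theta$. The new weights are supported inside $U$, have degrees at
most $1$ and codegrees at most $K\delta$, and have expected total at least
$(1-3\theta)t(\HH)$. Apply Theorem~\ref{thm:Kahn} with $\theta$ in place of
$\eta$.
\end{proof}

\subsection{Leaves of equal weight}
We return to the setup of Section~\ref{sec:Fourier}.

\begin{definition}
A \emph{$k$-dissection} of $G$ consists of a nonempty vertex set $C$ and a
partition of $V\setminus C$ into \emph{pieces}. No edge may join different
pieces, and each piece has at most $k$ vertices and meets at most $k$ edges. The
\emph{edges of a piece} are those that meet it. Note that $|V\setminus C|\le N$.
\end{definition}

\begin{observation}\label{obs:dissect}
Suppose that $G-A$ is a forest, and fix $j\ge1$. Then $G$ has a
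$j^2$-dissection with connected pieces, $A\subseteq C$ and $|C|\le|A|+4N/j$.
Indeed, add to $A$ one arbitrary vertex and all vertices of degree more than $j$.
Root the remaining trees. While possible, delete a lowest vertex whose subtree
has more than $j$ vertices. There are at most $(N+1)/j$ such deletions.
\end{observation}

Take two disjoint copies of $\F_p$, whose elements we call \emph{label slots}
and \emph{sum slots}. The \emph{footprint} of a labelled piece lists the labels
of its edges in the first copy and the sums of its vertices in the second. The
\emph{load} $\lambda(x)$ is the expected number of occurrences of the slot $x$ in
all footprints under $\phi$. Observation~\ref{obs:forms} gives $\lambda(x)\le1$.

\begin{proposition}\label{prop:approx}
Fix $k$ and $\beta,\eta\in(0,1)$. Suppose that $G$ has at most $(1-\beta)N$
leaves, and fix a $k$-dissection. Let $\gamma$ and the numbers $r(x)$ lie in
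$[0,\beta/8]$, with $\lambda(x)+r(x)\le1$ for every slot $x$. Sample $\phi$,
\emph{select} each piece with probability $\gamma$, and \emph{reserve} each slot
$x$ with probability $r(x)$, all independently.

One can then declare some pieces \emph{exceptional}, at most $\eta N$ in
expectation, and label the unselected nonexceptional pieces from their lists
with the following properties. Their footprints have no repetitions and are
pairwise disjoint. They contain no reserved slot, and no slot from the
$\phi$-footprint of a selected nonexceptional piece.
\end{proposition}

Rounding large pair weights through random matchings of a graph is an idea of
Kahn and Kayll~\cite{KK}. Our graph is bipartite and can be cut into bounded
parts, which allows an elementary treatment.

\begin{proof}
Put $\theta=\eta/20$. A leaf \emph{uses} the pair $(y,z)$, formed by a label slot
and a sum slot, if its edge has label $y$ and its sum is $z$. Let $\tau(y,z)$ be
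the expected number of leaves in pieces that use $(y,z)$ under $\phi$. The total
$\tau$-weight is at most $N$. The weight at any slot $x$ is at most
$\min\{\lambda(x),1-\beta\}$.

\begin{claim}\label{cl:cells}
For every $\delta>0$ there is $M=M(\delta,\theta)$ with the following property.
The slots can be partitioned into \emph{cells} of size at most $M$ so that the
pairs with $\tau\ge\delta$ that join different cells have total weight at most
$2\theta N$. Moreover, at most $2N/\delta$ slots lie in cells of size more than
one.
\end{claim}

\begin{claimproof}
If $\tau(y,z)\ge\delta$, then at least $\delta N$ leaves have weight $z-y$. These
differences therefore form a set $W$ of size at most $1/\delta$. Let $W_j$ be the
set of sums of at most $j$ elements of $W$, with repetitions allowed and
$0\in W_j$. Since $|W_j|\le(j+1)^{1/\delta}$, some $j$ bounded in terms of
$\delta,\theta$ satisfies $|W_{j+1}|\le(1+\theta)|W_j|$.

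Order $\F_p$ uniformly at random, and group the residues $z$ according to the
first element of $z+W_j$. Each group has at most $|W_j|$ members. For $a\in W$,
the residues $y$ and $y+a$ are separated with probability at most
$|W_j\mathbin\triangle(W_j+a)|/|W_j|\le2\theta$. Fix an order for which the
separated weight is at most $2\theta N$, and let a cell consist of both copies of
a group. Finally, move each slot that lies in no pair with $\tau\ge\delta$ into a
cell of its own. There are at most $N/\delta$ such pairs.
\end{claimproof}

Choose $1=\delta_0>\delta_1>\cdots$, with each $\delta_{i+1}$ sufficiently small
in terms of $k,\beta,\theta,\delta_i$ and $M(\delta_i,\theta)$. For some
$i\le1/\theta$, the pairs with $\delta_{i+1}\le\tau<\delta_i$ have total weight
at most $\theta N$. Put $\delta=\delta_i$ and $\delta'=\delta_{i+1}$, and take
the cells of Claim~\ref{cl:cells}.

A \emph{token} is a pair inside one cell with $\tau\ge\delta$. We keep the tokens
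and the pairs that join different cells and have $\tau<\delta'$. All other pairs
are \emph{discarded}. Their total weight is at most
\[
 \theta N+2\theta N+(2N/\delta)M\delta'\le4\theta N .
\]
Call a labelled piece \emph{regular} if none of its leaves uses a discarded pair,
and any two entries of its footprint lie in different cells unless they are the
label and sum of one leaf. By Observation~\ref{obs:forms}, the expected number
of irregular pieces under $\phi$ is at most $4\theta N+4k^2M\le5\theta N$. The
same observation shows that, for a piece $Q$ and different cells $c,c'$,
\begin{equation}\label{eq:cells}
 \begin{gathered}
 \Prb(\text{the footprint of $Q$ meets }c)\le2kM/N,\\
 \sum_Q\Prb(\text{$Q$ is regular and its footprint meets $c$ and $c'$})
 \le M^2(\delta'+4k^2/N).
 \end{gathered}
\end{equation}

Say that a slot is \emph{blocked} if it is reserved or lies in the
$\phi$-footprint of a selected regular piece. This has probability at most
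$\gamma\lambda(x)+r(x)\le\beta/4$. Let $\sigma(y,z)\ge1-\beta/2$ be the
probability that neither $y$ nor $z$ is blocked. The weights
$(1-\gamma)\tau/\sigma$ on the tokens of a cell have sum at most $1$ at each
slot. As the tokens form a bipartite graph, these weights are the marginals of a
random matching. Sample such a matching in each cell, independently of
everything else.

A token is \emph{available} if it is in the sampled matching and neither of its
slots is blocked. A slot is available if it is not blocked and lies in no
available token. A piece is available if it is not selected. Write $\tau_*(x)$
for the total weight of the tokens at $x$. A token $(y,z)$ is available with
probability $(1-\gamma)\tau(y,z)$, a piece with probability $1-\gamma$, and a
slot $x$ with probability
\begin{equation}\label{eq:available}
 1-\Prb(x\text{ is blocked})-(1-\gamma)\tau_*(x)
 \ge\max\bigl\{\beta/2,\ (1-\gamma)(\lambda(x)-\tau_*(x))\bigr\}.
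\end{equation}

Let $\HH$ have the pieces, tokens and slots as vertices. Each regular labelling
of a piece $Q$ gives an edge, consisting of $Q$, the tokens used by its leaves,
and the remaining slots of its footprint. Its weight is $1-\gamma$ times the
probability of that labelling; coinciding edges have their weights added. The
slots and tokens of a cell form one class, and each piece is a class by itself.

\begin{claim}
Lemma~\ref{lem:nibble} applies to $\HH$ and the set of available vertices, with
parameters $2k+1$, $\theta$ and $q_0=\min\{\beta,\delta\}/2$.
\end{claim}

\begin{claimproof}
An occurrence of a slot through a token does not count towards the degree of
that slot. So (a) follows from \eqref{eq:available} and the line before it.
Condition (b) follows from \eqref{eq:cells}.

For (c), let $u_1,\ldots,u_l$ lie in different classes, where $l\le4k+2$. If
$u_i$ belongs to a cell, let $X_{Q,i}$ be the set of slots in that cell blocked
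by $Q$. If $u_i$ is a piece, let $X_{Q,i}$ be $\{Q\}$ when $u_i=Q$ is selected,
and empty otherwise. The availability of $u_i$ depends only on $(X_{Q,i})_Q$ and
on independent randomness private to its class. The vectors $(X_{Q,i})_i$ are
independent for different $Q$.

Replace each vector by one with independent coordinates and the same marginals.
A law with given marginals is determined by its restriction to the outcomes with
two or more nonempty coordinates, and depends linearly on that restriction. The
replacement thus changes the law, in total variation, by at most
\[
 O_k\Bigl(\sum_{i\ne j}\Prb(X_{Q,i},X_{Q,j}\ne\varnothing)
 +\Prb(X_{Q,i}\ne\varnothing)\Prb(X_{Q,j}\ne\varnothing)\Bigr).
\]
By \eqref{eq:cells}, the sum of these errors over $Q$ is
$O_k(M^2(\delta'+1/N))$. After the replacement the availabilities are
independent, which proves (c).
\end{claimproof}

Take a largest matching of available vertices, and label the pieces it covers
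accordingly. Available tokens are disjoint from each other, from available slots
and from blocked slots. The footprints therefore have the required properties.
Declare the selected irregular pieces and the uncovered unselected pieces
exceptional. The expected number of unselected pieces exceeds $t(\HH)$ by at most
$5\theta N$, and $t(\HH)\le N$. So the expected number of exceptional pieces is
at most $11\theta N\le\eta N$.
\end{proof}

\section{Absorption}\label{sec:absorb}

A \emph{core} is a connected weighted graph $G$ with exactly $N$ edges, together
with a set $Y\subseteq\F_p$ of size $N$. In this section and the next, a
labelling is a bijection $E\to Y$, and all lists equal $Y$.

\subsection{Gadgets and requests}
Our absorber is made of small gadgets that can exchange labels with defective
edges.

\begin{definition}
A \emph{link} is an edge $e=u_1u_2$ joining two non-leaves; we put $e_1=e_2=e$.
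A \emph{fork} is a pair of edges $e_1=u_1h$ and $e_2=u_2h$, where $u_1,u_2$ are
distinct nonadjacent non-leaves; $h$ is its \emph{centre}. In both cases
$u_1,u_2$ are the \emph{ends}, and the \emph{base} of $u_i$ under $f$ is
$b_i=s_f(u_i)-f(e_i)$. A \emph{gadget family} $\GG$ is a set of links, or a set
of forks, no two of which share an end.
\end{definition}

Suppose that $u_i$ has degree two and that its edge other than $e_i$ leads to a
leaf $\ell$. Putting the label $w(\ell)-w(u_i)$ on $e_i$ gives $u_i$ and $\ell$
the same sum, whatever the other labels are. We call this the \emph{critical
label} of $u_i$. A residue is \emph{popular} if it is critical for an end of more
than $|\GG|/100$ gadgets. There are at most $200$ popular residues.

\begin{definition}
A \emph{request} consists of two sets $S_1,S_2\subseteq\F_p$ of size at most two
and two residues $x_1,x_2$ that are not popular. For links we require
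$S_2=\varnothing$. The \emph{offer} of a gadget under $f$ is the list of the at
most six residues
\[
 a+f(e_i)\quad(a\in S_i),\qquad x_i+b_i\qquad(i=1,2).
\]
\end{definition}

To read this definition, let an edge $vv'$ have label $x_1$, and put
$S_1=\{s_f(v)-x_1,s_f(v')-x_1\}$. If this edge and $e_1$ are disjoint and
exchange their labels, the new sums at $v,v',u_1$ are entries of the offer.

\subsection{An approximate labelling with many offers}

\begin{proposition}\label{prop:absorb}
For every $\beta>0$ there are $\alpha>0$ and $0<\kappa\le\beta$ such that the
following holds. Let $G$ be a core, let $|A|\le\alpha N$, and suppose that $G-A$
is a forest. Let $\GG$ be a gadget family of size at least $\beta N$. If $\GG$
consists of forks, assume that their ends lie in distinct components of $G-A$.
Then there is a labelling $f_0$ such that
\begin{enumerate}[label=(\roman*)]
\item there are at least $|V|-\kappa N/100$ distinct vertex sums;
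\item for every request, at least $\kappa N$ gadgets have offers that are free of
repetitions, pairwise disjoint, and contain no vertex sum.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\beta<1$. Put
\[
 \rho=10^{-9}\beta,\qquad\gamma=10^{-5}\rho^6\beta,\qquad
 \kappa=\rho^6\beta\gamma/40,\qquad\alpha=\gamma^2/2 .
\]
Observation~\ref{obs:dissect} gives a dissection with $|C|\le\gamma^2N$. For each
fork with both ends outside $C$, unite the two pieces containing its ends. Each
piece contained at most one end, so the result is a $k$-dissection with
$k=k(\beta)$. Every gadget with both ends outside $C$ now has them in one piece.
We call it selected if that piece is selected.

There are at least $2\beta N$ non-leaves. Hence $G$ has at most $(1-\beta)N$
leaves, and the pieces contain at least $\beta N$ non-leaves. By
Proposition~\ref{prop:crowded}, the set $T$ of sum slots with load above $1-\rho$
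has size at most $N/100$. Apply Proposition~\ref{prop:approx} with
$\eta=\gamma^2/(4k)$, with $r=\rho$ on the sum slots outside $T$, and with $r=0$
elsewhere. Let $Z$ be the set of $\phi$-sums of the vertices in selected pieces.

\begin{claim}\label{cl:offers}
With probability $1-o(1)$, for every request there are $2\kappa N$ selected
gadgets whose offers under $\phi$ are free of repetitions, pairwise disjoint, and
consist of reserved sums outside $Z$.
\end{claim}

\begin{claimproof}
Fix a request. At least $0.9\beta N$ gadgets have both ends outside $C$ and are
such that $x_i$ is not critical for $u_i$, for $i=1,2$. Fix one of them and
condition on its being selected. The entries of its offer are forms. They have
pairwise different supports, except for entries $a+\phi(e_i)$ with the same $i$,
which never coincide.

Consider an entry with the same support as a vertex sum $s_\phi(v)$. It cannot be
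$a+\phi(e_i)$, because $e_i$ is not pendant. If it is $x_i+b_i$, then $v\ne u_i$
and every edge of the support joins $v$ to $u_i$. Thus $v$ is a leaf and $u_i$
has degree two. The entry then differs from $s_\phi(v)$, as $x_i$ is not
critical.

Call the gadget \emph{spoiled} if its offer has a repetition, meets $T\cup Z$, or
has an entry equal to an entry with a different support in the offer of another
selected gadget. By Observation~\ref{obs:forms}, this has conditional probability
at most
\[
 \frac{15}N+\frac{6|T|}N+(6+36)\Bigl(\gamma+\frac kN\Bigr)\le\frac1{10}.
\]
The entries of one gadget have at most four different supports. Each support
contains an edge at an end of that gadget, and so occurs in at most one other
gadget. We can therefore keep a fifth of the selected unspoiled gadgets so that
their offers are pairwise disjoint.

Let $X$ be the largest number of selected gadgets whose offers are free of
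repetitions, pairwise disjoint, and avoid $T\cup Z$. We have shown that
$\Ex X\ge\beta\gamma N/7$. Changing the selection or the labels of one piece
changes $X$ by at most $2k$. McDiarmid's inequality gives $X\ge\beta\gamma N/10$,
except with probability $e^{-\Omega(N)}$. Now reveal the reserved slots. Each of
these disjoint offers is entirely reserved with probability at least $\rho^6$,
independently. By Chernoff's bound, at least $\rho^6\beta\gamma N/20=2\kappa N$
of them are, except with probability $e^{-\Omega(N)}$. There are at most $p^7$
requests, so a union bound completes the proof.
\end{claimproof}

Count the pairs of edges of selected pieces with equal $\phi$-labels, and the
pairs of vertices of selected pieces with equal $\phi$-sums. Their expected
number is at most $\gamma^2N+2k$. By Markov's inequality, we may fix an outcome
in which there are at most $5\gamma^2N$ such pairs, at most $\gamma^2N/k$ pieces
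are exceptional, and Claim~\ref{cl:offers} holds.

On the unselected nonexceptional pieces, use the labels from
Proposition~\ref{prop:approx}. On the selected nonexceptional pieces, keep $\phi$
except on the edges in the pairs just counted. The labels assigned so far are
distinct. Extend them arbitrarily to a labelling $f_0$.

Call a vertex \emph{dirty} if it lies in $C$, in an exceptional piece, in one of
the counted pairs of vertices, or on an edge of a counted pair of edges. At most
$22\gamma^2N\le\kappa N/100$ vertices are dirty. The other vertices have distinct
sums, each of which is unreserved or lies in $Z$. This gives (i). From the
gadgets in Claim~\ref{cl:offers}, remove those with a dirty end and those whose
offer contains the sum of a dirty vertex. At most $\kappa N/50$ are removed. The
others have the same offers under $f_0$ as under $\phi$, which gives (ii).
\end{proof}

\section{Local repair}\label{sec:repair}

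Starting from $f_0$, we repeatedly \emph{swap} the labels of two edges. We write
$f$ for the current labelling and $s$ for its sums.

\begin{observation}\label{obs:intact}
Fix a request and the offers in Proposition~\ref{prop:absorb}(ii). Call one of
them \emph{intact} if no edge at an end of its gadget has been swapped, and none
of its entries has ever been a vertex sum. An intact offer is the same under $f$
as under $f_0$. A swap involves at most four vertices and creates at most four
sums. So after $t$ swaps, at least $\kappa N-8t$ offers are intact.
\end{observation}

Popular labels cannot be offered to the absorber, so we put them out of the way.

\begin{observation}\label{obs:pin}
Let $X\subseteq Y$. Given $2|X|^2$ leaves, we can assign the labels in $X$ to the
edges of $|X|$ of them so that these leaves have distinct sums. Indeed, either
$|X|$ of the leaves have the same weight, or $2|X|$ have different weights and a
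greedy choice works. We move the labels to these edges by at most $|X|$ swaps and
never move them again. We say that these leaves are \emph{pinned}.
\end{observation}

\subsection{The matching case}

\begin{proposition}\label{prop:links}
For every $\beta>0$ there is $\alpha>0$ such that the following holds. If a core
has $\beta N$ disjoint links and becomes a forest after at most $\alpha N$
vertices are deleted, then it has an antimagic labelling.
\end{proposition}

\begin{proof}
Take $\alpha,\kappa,f_0$ from Proposition~\ref{prop:absorb}. If a popular residue
exists, there are more than $\beta N/100$ leaves. We can therefore pin all
popular labels in $Y$. There remain at least $|V|-\kappa N/50$ distinct sums.

Suppose that a sum $z$ is repeated. It is attained by an unpinned vertex, but not
by every unpinned vertex. Deleting the pinned leaves leaves a connected graph,
which thus has an edge $vv'$ with $s(v)=z\ne s(v')$. Its label $x$ is not
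popular. Make the request $S_1=\{s(v)-x,s(v')-x\}$, $S_2=\varnothing$,
$x_1=x_2=x$. Choose a link with an intact offer whose ends avoid $v,v'$, and swap
it with $vv'$.

The four vertices involved receive the entries of the offer, which are four
distinct new sums. At most three old sums disappear, since $z$ was repeated. So
the number of distinct sums increases, and at most $\kappa N/50$ repairs are
needed. By Observation~\ref{obs:intact}, a suitable link is always available.
\end{proof}

\subsection{The hub case}
The last few repairs use a sparse set of sums that a bounded star can always
reach. The following lemma is proved in Appendix~\ref{app:sparse}.

\begin{lemma}\label{lem:sparse}
For all $0<\sigma<1$ and $K_0$ there is $D$ such that the following holds. Let
$y_1,\ldots,y_D$ be distinct residues, let $b_1,\ldots,b_D$ be distinct residues,
and let $\Lambda\subseteq\F_p$ have size at least $D^3$. There is
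$R\subseteq\F_p$ such that
\begin{enumerate}[label=(\roman*)]
\item $|R\cap(\Lambda+a)|\le6\sigma|\Lambda|$ for every $a$;
\item for all $a_1,\ldots,a_4$, at least $K_0$ indices $j$ satisfy
$a_1+y_j,\ a_2+y_j,\ a_3-y_j,\ a_4+b_j\in R$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:forks}
For every $\eps>0$ there is $\beta>0$ such that the following holds. Suppose that
a core has at least $\eps N$ non-leaves, and that a set $A$ of at most $\beta N$
non-leaves meets every edge between two non-leaves. Then the core has an
antimagic labelling.
\end{proposition}

\begin{proof}
Take $\alpha,\kappa$ from Proposition~\ref{prop:absorb} for the parameter
$\eps/5$. Put $\sigma=\kappa/10^4$ and $K=\lceil16/\kappa\rceil$. Take $D$ from
Lemma~\ref{lem:sparse} with $K_0=50K$, and put
$\beta=\min\{\alpha,\kappa/200,\eps/(100D)\}$.

The graph $G-A$ is a forest, and each of its components has at most one non-leaf
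of $G$. Every non-leaf outside $A$ has a neighbour in $A$. A \emph{candidate} is a
non-leaf outside $A$ of degree at most $8/\eps$. If $G$ has fewer than $\sqrt N$
leaves, we also require that no leaf is adjacent to it. There are at least
$2\eps N/3$ candidates, and they are pairwise nonadjacent.

A \emph{hub} is a vertex of $A$ adjacent to at least $D+3$ candidates. A
candidate is \emph{good} if all its neighbours in $A$ are hubs. At most
$(D+2)\beta N$ candidates are not good, so at least $\eps N/2$ are. Assign each
good candidate to an adjacent hub, and pair candidates assigned to the same hub.
This gives a family of at least $\eps N/5$ forks centred at hubs. Let $f_0$ be
the labelling from Proposition~\ref{prop:absorb}.

Some hub $h_0$ is adjacent to $D$ good candidates $t_1,\ldots,t_D$. Regard $t_j$
as an end with edge $t_jh_0$, so that its base and its critical label, if it has
one, are defined. Let $X$ consist of the labels in $Y$ that are popular or are
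critical for some $t_j$. If $X\ne\varnothing$, then $G$ has at least $\sqrt N$
leaves. Pin the labels in $X$ at leaves adjacent to no $t_j$. Let $P$ consist of
the pinned leaves, the vertices $t_j$, and the leaves adjacent to them. We call
the vertices of $P$, and the edges meeting $P$, \emph{protected}.

\begin{claim}\label{cl:star}
After a bounded number of further swaps, we may assume the following, where
$y_j=f(t_jh_0)$, $b_j=s(t_j)-y_j$ and $Z=s(P)$.
\begin{enumerate}[label=(\alph*)]
\item The protected vertices have distinct sums.
\item Each of the sequences $(y_j)$, $(b_j)$, $(b_j-y_j)$, $(b_j+y_j)$ has
distinct terms.
\item For every $a\in\F_p$ and $x\in Y\setminus X$, each of the conditions
$a+y_j\in Z$, $a-y_j\in Z$ and $x+b_j\in Z$ holds for at most one $j$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Give the edges at $t_1,\ldots,t_D$ independent uniform labels from
$Y\setminus X$. There are boundedly many such edges, and each meets only one
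$t_j$. A linear equation with a nonzero linear part in these labels holds with
probability $O(1/N)$. Hence, with probability $1-o(1)$, the labels are distinct
and (a) and (b) hold. For two pinned leaves, (a) holds by construction.

Let $i\ne j$, and let $u,u'\in P$ be distinct. The equation
$s(u)-s(u')=y_i-y_j$ has a nonzero linear part, because no protected sum depends
on $y_i$ alone. The equation $s(u)-s(u')=b_i-b_j$ has a nonzero linear part
unless $t_i,t_j$ have degree two and $u,u'$ are their respective leaves. Fix an
outcome in which all these nontrivial equations fail as well. Then (c) can fail
only through $x+b_i=s(u)$, where $t_i$ has degree two and $u$ is its leaf. But
then $x$ is critical for $t_i$, contrary to $x\notin X$. Move the chosen labels
into place by swaps.
\end{claimproof}

Let $\Lambda$ consist of $Y$, the current vertex sums, and the bases of the fork
ends under $f_0$. Then $N\le|\Lambda|\le4N$. Take $R$ from
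Lemma~\ref{lem:sparse}. In the next claim we move almost all sums out of
$R\setminus Z$.

\begin{claim}\label{cl:few}
By swapping only unprotected edges, we can reach a labelling and a set $\Omega$
of at most $K$ hubs such that the sums outside $\Omega$ are distinct and avoid
$R\setminus Z$.
\end{claim}

\begin{claimproof}
We will make at most $\kappa N/25$ swaps in total, counting those already made.
Unprotected edges never carry popular labels. For a given request, the entries of
the offers lie in six translates of $\Lambda$. Since the offers are disjoint, at
most $144\sigma N$ of them meet $R$. By Observation~\ref{obs:intact}, at least
$\kappa N/2$ forks always have unprotected ends and an intact offer avoiding $R$.
Call these forks \emph{usable}.

Let $U$ be the set of non-hubs, and put $\Phi=|s(U)\setminus(R\setminus Z)|$.
Initially $|U|-\Phi\le\kappa N/100+24\sigma N+O(1)\le\kappa N/50$. Suppose that
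$\Phi<|U|$. Then some value $z\in s(U)$ is repeated on $U$ or lies in
$R\setminus Z$. By Claim~\ref{cl:star}(a), an unprotected vertex of $U$ has sum
$z$. A shortest path from this vertex to a hub avoids $P$, since each $t_j$ is
adjacent only to hubs and leaves. The path contains an edge $vv'$ such that
$v\in U$ and $s(v)=z$, and either $v'$ is a hub or $s(v')\ne z$.

Put $x=f(vv')$, and make the request $S_1=\{s(v)-x,s(v')-x\}$,
$S_2=\varnothing$, $x_1=x_2=x$. Choose a usable fork whose ends avoid $v,v'$, and
swap $vv'$ with its edge $e_1$. The non-hubs involved are $v$, $u_1$ and possibly
$v'$. They receive distinct new sums outside $R$. By the choice of $z$, fewer
values counted by $\Phi$ disappear than are created. So $\Phi=|U|$ after at most
$\kappa N/50$ such swaps.

Now let $\Omega$ be the set of all hubs. The sums outside $\Omega$ are distinct
and avoid $R\setminus Z$, and we maintain this property. While $|\Omega|>K$,
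choose distinct $v_1,v_2\in\Omega\setminus\{h_0\}$ of degree at most $4N/K$. Each
is adjacent to at least three unprotected candidates, whose sums are distinct. We
can thus choose distinct unprotected candidates $v_1',v_2'$, with $v_i'$ adjacent
to $v_i$ and $s(v_i')\ne s(v_i)$. Make the request
\[
 x_i=f(v_iv_i'),\qquad S_i=\{s(v_i)-x_i,\ s(v_i')-x_i\}\qquad(i=1,2).
\]
At most $4N/K\le\kappa N/4$ forks are centred at $v_1$ or $v_2$. Choose a usable
fork with another centre $h$ and with ends avoiding $v_1',v_2'$. Swap $v_iv_i'$
with $e_i$ for $i=1,2$. The six vertices $v_i,v_i',u_i$ receive the entries of
the offer, and the only other sum affected is that of $h$. Replace $\Omega$ by
$(\Omega\setminus\{v_1,v_2\})\cup\{h\}$, which is smaller. This stage takes at
most $2\beta N\le\kappa N/100$ swaps.
\end{claimproof}

At most $K$ of the current sums lie in $R\setminus Z$. We finish with at most
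$K+1$ swaps of the following kind. Let $vv'$ be an unprotected edge avoiding
$h_0$, with $s(v)\ne s(v')$ and label $x$. Swapping it with an edge $t_jh_0$ that
has not been used before gives $v,v',h_0,t_j$ the sums
\begin{equation}\label{eq:final}
 s(v)-x+y_j,\qquad s(v')-x+y_j,\qquad s(h_0)+x-y_j,\qquad x+b_j .
\end{equation}
For at least $50K$ indices $j$, all four values lie in $R$. We exclude the
following indices.
\begin{itemize}
\item At most $K$ have been used before.
\item At most five give a repetition in \eqref{eq:final}, by
Claim~\ref{cl:star}(b).
\item At most four give a value in $Z$, by Claim~\ref{cl:star}(c).
\item At most $20K$ give a current sum in $R\setminus Z$. Indeed, there are at
most $5K$ such sums, and each expression in \eqref{eq:final} is injective in $j$.
\end{itemize}
Some index remains. After the swap, each of $v,v',h_0,t_j$ has a sum shared by no
other vertex.

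Do this for each $v\in\Omega\setminus\{h_0\}$, taking for $v'$ an adjacent
unprotected candidate with a different sum. Then all vertices other than $h_0$
have distinct sums. Finally, take an unprotected candidate with no pinned
neighbour. It has an unprotected edge avoiding $h_0$. One more swap with this
edge gives $h_0$ a sum of its own, and the labelling is antimagic.
\end{proof}

\section{Proofs of Theorems~\ref{thm:list} and~\ref{thm:exact}}\label{sec:main}

In both proofs we choose a connected spanning subgraph, label the other edges,
and add their labels to the weights. We then apply Lemma~\ref{lem:prime} with
$M=N^3$ to the remaining labels and the new weights, padding with zeros. Distinct
labels stay distinct modulo $p$. An equality between two vertex sums is a
relation with coefficients in $\{0,\pm1\}$, so it survives the reduction. It
therefore suffices to find an antimagic labelling over $\F_p$.

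\begin{proof}[Proof of Theorem~\ref{thm:list}]
We may assume $\eps\le1$. Choose a spanning tree $T$, and label the other edges
greedily with distinct labels from their lists. Each edge of $T$ retains a list
of $N=n-1+\lceil\eps n\rceil$ unused labels. Pass to $\F_p$, and put
$\beta=\eps/2$, $\rho=\beta/8$ and $c=\rho^3/6$.

Take a $k$-dissection of $T$ with $|C|\le cN/100$, where $k=k(\eps)$. The tree
has at most $n-1\le(1-\beta)N$ leaves, and all loads are at most $1-\beta$. Apply
Proposition~\ref{prop:approx} with $\gamma=0$, $r\equiv\rho$ and
$\eta=c/(200k)$. With probability at least $1/2$, at most $cN/(100k)$ pieces are
exceptional.

Fix an edge $e$ and residues $a\ne a'$. Each $y\in L(e)$ gives a triple
consisting of the label slot $y$ and the sum slots $a+y,a'+y$. Each triple meets
at most two others, so at least $N/3$ of them are pairwise disjoint. By
Chernoff's bound and a union bound, with probability $1-o(1)$ at least $cN$ of
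these disjoint triples are entirely reserved, for all $e,a,a'$. Fix an outcome
with both properties.

At most $cN/50$ edges are still unlabelled, namely those inside $C$ and those of
exceptional pieces. Give them distinct reserved labels from their lists. Apart
from at most $cN/50$ vertices, all sums are now distinct and unreserved.

While some sum $z$ is repeated, choose an edge $e=vv'$ of $T$ with
$s(v)=z\ne s(v')$. Put $a=s(v)-f(e)$ and $a'=s(v')-f(e)$. Relabel $e$ with a
label $y$ whose triple is reserved and entirely unused. Two new sums appear and
at most one disappears, so there are at most $cN/50$ steps. At every step, at
most $cN/25$ reserved labels and $3cN/50$ reserved sums are in use. A suitable
triple thus always exists, and the final labelling is antimagic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $\beta$ from Proposition~\ref{prop:forks} for $\eps/2$, and $\alpha$ from
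Proposition~\ref{prop:links} for $\beta/2$. Let $T$ be a depth-first search tree
of $G$, and let $A$ be the set of vertices having a grandchild in $T$. Every edge
outside $T$ joins a vertex to an ancestor other than its parent, so it meets $A$.
In each case below we choose a core, and give the edges outside it arbitrary
distinct labels from $B$.

\smallskip\noindent\emph{Case 1: $|A|\ge\alpha n/2$.}
Use $T$ as the core, with $N=n-1$. For each non-root $v\in A$, choose an edge to
a child that itself has a child. These edges are links of $T$, and those whose
vertices $v$ have depths of the same parity are disjoint. We obtain at least
$\alpha N/5$ disjoint links. Since the core is a tree,
Proposition~\ref{prop:links} applies with the parameter $\alpha/5$.

\smallskip\noindent\emph{Case 2: $|A|<\alpha n/2$.}
For each leaf of $T$ that is not a leaf of $G$, add to $T$ one more edge of $G$
at that vertex. Use the resulting graph $G'$ as the core. It has $N$ edges, where
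$n-1\le N\le2n$, and at least $\eps N/2$ non-leaves. Moreover, $G'-A$ is a forest
and $|A|\le\alpha N$. Take a maximal family of disjoint links of $G'$. If it has
at least $\beta N/2$ members, apply Proposition~\ref{prop:links}. Otherwise its
ends form a set of at most $\beta N$ non-leaves that meets every edge between two
non-leaves, and Proposition~\ref{prop:forks} applies.
\end{proof}

Corollary~\ref{cor:two} is the case $\eps=1$ and $B=\{1,\ldots,m\}$.

\appendix

\section{Reduction modulo a prime}\label{app:prime}

Transfer statements of this kind are familiar; see, for example, Vu, Wood and
Wood~\cite{VWW}. We need a prime of polynomial size.

\begin{lemma}\label{lem:prime}
Let $M$ be large and let $\xi_1,\ldots,\xi_M\in\R$. There are a prime
$p\in[M^4,2M^4]$ and $\bar\xi_1,\ldots,\bar\xi_M\in\F_p$ with the following
properties. Every relation $\sum c_i\xi_i=0$ with $c_i\in\{0,\pm1\}$ also holds
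for the $\bar\xi_i$. If $\xi_i\ne\xi_j$, then $\bar\xi_i\ne\bar\xi_j$.
\end{lemma}

\begin{proof}
Form the matrix whose rows are all these relations, and let $r$ be its rank over
$\mathbb Q$. If $\xi_i\ne\xi_j$, appending the row $e_i-e_j$ raises the rank.
Choose a nonzero minor of order $r+1$ of the enlarged matrix. Its absolute value
is at most $M^M$, so it has at most $M$ prime factors exceeding $M$. Over all
pairs $i,j$, this excludes at most $M^3$ primes in $[M^4,2M^4]$. Choose a prime
$p$ in that interval which is not excluded.

Modulo $p$, the original matrix has rank at most $r$, and each enlarged matrix
has rank at least $r+1$. A uniformly random solution of the relations over $\F_p$
therefore has $\bar\xi_i=\bar\xi_j$ with probability $1/p$ whenever
$\xi_i\ne\xi_j$. As $M^2<p$, some solution avoids all these equalities.
\end{proof}

\section{A sparse set of target sums}\label{app:sparse}

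\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $D$ be large and put $q=D^3$. For uniformly random
$\theta\in\F_p\setminus\{0\}$, define $\pi:\F_p\to\Z/q\Z$ by
$\pi(z)=\lfloor q[\theta z]/p\rfloor$, where $[\,\cdot\,]$ denotes the
representative in $\{0,\ldots,p-1\}$. Then
\begin{equation}\label{eq:almost}
 \pi(z+z')\in\pi(z)+\pi(z')+\{0,1\},
\end{equation}
and $\Prb(\pi(z)=\pi(z'))\le3/q$ for $z\ne z'$. Put
$n_i=|\Lambda\cap\pi^{-1}(i)|$, so that $\Ex\sum_in_i^2\le4|\Lambda|^2/q$. We can
therefore fix $\theta$ for which $\sum_in_i^2\le8|\Lambda|^2/q$ and $\pi$ is
injective on each of $\{y_j\}$, $\{-y_j\}$ and $\{b_j\}$.

Include each element of $\Z/q\Z$ in a set $I$ independently with probability
$\sigma$, and put $R=\pi^{-1}(I+\{0,1\})$. For fixed $c\in\Z/q\Z$, Hoeffding's
inequality shows that $\sum_{i:\,c+i\in I}n_i\le2\sigma|\Lambda|$, except with
probability $e^{-\sigma^2q/4}$. If $a+z\in R$, then
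$\pi(a)+\pi(z)\in I+\{-1,0,1\}$ by \eqref{eq:almost}. So (i) holds, except with
probability $qe^{-\sigma^2q/4}$.

For fixed $c_1,\ldots,c_4\in\Z/q\Z$, consider the sets
\[
 \{c_1+\pi(y_j),\ c_2+\pi(y_j),\ c_3+\pi(-y_j),\ c_4+\pi(b_j)\},
 \qquad1\le j\le D.
\]
Each meets at most twelve others, so at least $D/13$ are pairwise disjoint. By
Chernoff's bound, at least $\sigma^4D/26\ge K_0$ of these lie in $I$, except with
probability $e^{-\sigma^4D/104}$. Taking $c_i=\pi(a_i)$ and using
\eqref{eq:almost}, we see that (ii) holds, except with probability
$q^4e^{-\sigma^4D/104}$. For large $D$, the two failure probabilities have sum
less than one.
\end{proof}

\end{document}
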